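\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}

\title{Friction in an Ideal Bose Gas via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textit{``Every body perseveres in its state of rest, or of uniform motion in a right line, unless it is compelled to change that state by forces impressed thereon.''} --- Newton

\section*{Abstract}
A slow tracer particle in the condensate of an ideal Bose gas radiates sound and comes to rest. Fr\"ohlich, Gang and Soffer showed, in a mean-field model, that its momentum is $O(t^{-1/2-\delta})$ for all $\delta$ in an interval $I\approx(0,0.66)$. We give a short proof of their theorem. One convolution turns the linearized equation of motion into a renewal equation with an explicit positive kernel, to which a maximum principle applies. The argument also reaches the right endpoint of $I$. It uses a non-resonance condition that is tacit in the original proof, and we show that the theorem is false whenever this condition fails.

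\tableofcontents

\section{Introduction}
A Hamiltonian system conserves energy, and yet one of its parts can come to rest, if the other parts carry the energy off to infinity. Rigorous examples of friction arising in this way were given in \cite{BD,CMP}. In \cite{FGS0}, Fr\"ohlich, Gang and Soffer proposed models in which a heavy particle moves through a Bose--Einstein condensate and loses energy by Cherenkov radiation. We consider the simplest of them, the B-model, which describes an ideal gas weakly coupled to the particle. In suitable units, the position $X_t\in\R^3$ and momentum $P_t\in\R^3$ of the particle and the fluctuation field $\beta_t:\R^3\to\mathbb C$ of the condensate obey
\begin{equation}\label{eq:model}
\dot X_t=P_t,\qquad \dot P_t=\nu\Re\langle\nabla_xW^{X_t},\beta_t\rangle,\qquad i\dot\beta_t=-\tfrac12\Delta\beta_t+W^{X_t}.
\end{equation}
Here $\nu>0$ is a constant, $W$ is the two-body potential, $W^X(x):=W(X-x)$, and $\langle f,g\rangle:=\int\bar fg\,dx$.

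The main theorem of \cite{FGS} states that, for small initial data, $P_t$ decays at an integrable rate and $\beta_t$ approaches the static profile $-2(-\Delta)^{-1}W^{X_t}$. The estimates are carried out there for non-integrable rates. For integrable rates the reader is referred to Egli and Gang \cite{EG}, who extend the method to a more general model. See \cite{FG1} for a review, and \cite{FG2,Le} for interacting gases, where the speed of sound is positive. We know of no other proof for \eqref{eq:model}.

The difficulty is linear. To first order in the momentum, one finds the equation
\begin{equation}\label{eq:intro}
\dot q_t=\int_0^t[m(t)-m(t-s)]\,q_s\,ds,
\end{equation}
where $m$ has integral zero and a negative tail of order $t^{-3/2}$. The term containing $m(t)$ is not a perturbation: it changes the rate of decay from $t^{-1/2}$ to about $t^{-1.16}$. In \cite{FGS,EG} this is handled by expanding the propagator of the convolution part for large times, subtracting two integral forms of the equation to cancel leading terms, and setting up a contraction on a half-line $[T,\infty)$.

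We use positivity instead. Let $j(t):=\frac12(1+t)^{-3/2}$, a decreasing probability density on $[0,\infty)$. At low frequencies, the operator $\partial_t+m*{}$ is a multiple of $1-j*{}$. The quotient of these two operators is convolution with an integrable function $\rho$. Taking $\rho$ out of the unknown turns \eqref{eq:intro} into
\begin{equation}\label{eq:intro2}
p_t=\int_0^t[j(t-s)-j(t)]\,p_s\,ds+\text{lower-order terms}.
\end{equation}
The kernel of this renewal equation is nonnegative and independent of $W$ and $\nu$, and its action on powers of $1+t$ is found by one change of variables. Hence $p$ can be compared with an explicit barrier. We need only an upper bound on $\rho$ and its integral. The nonlinear terms are controlled by a single Taylor estimate.

One correction to the statement in \cite{FGS} is unavoidable. The symbol of $\partial_t+m*{}$ must have no zeros at real nonzero frequencies. This is used in \cite[Appendix A]{FGS}, where the real part of the inverse symbol is taken to be smooth at these frequencies, but zeros are excluded there only in the open half-plane. The property does not follow from the stated hypotheses, and we prove that the conclusion of the theorem is false without it. Thus we prove the theorem for exactly those $W$ and $\nu$ for which it is true.

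Equation \eqref{eq:intro} and the propagator $K$ used below are taken from \cite{FGS}. Comparison with power-law barriers is a familiar tool for equations with memory; see Vergara and Zacher \cite{VZ}. The non-resonance condition is a weak form of the Wiener condition used for particle--field systems, for instance in \cite{KK}. The new step is the passage from \eqref{eq:intro} to \eqref{eq:intro2}. No result from these papers is used in our proofs.

The results are stated in Section \ref{sec:main}. Section \ref{sec:eff} eliminates the field, Section \ref{sec:lin} contains the maximum principle, and Section \ref{sec:proof} finishes the proof. The function $\rho$ is estimated in Appendix \ref{app:rho}, and the exponent is identified in Appendix \ref{app:exp}. Appendix \ref{app:res} discusses the non-resonance condition and is not needed for the main theorem.

\section{The Main Theorem}\label{sec:main}
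Throughout, $W$ is a real, spherically symmetric Schwartz function on $\R^3$, normalized by $|\hat W(0)|=(2\pi)^{-3/2}|\int W\,dx|=1$. The interval of exponents in \cite{FGS} is $I:=\{\delta>0:\Omega(\delta)<\pi\}$, where
\begin{equation}\label{eq:Omega}
\Omega(\delta):=\int_0^1\frac{(1-r)^{-1/2}}{1+(1-r)^{1/2}}\Big[\frac{r^{-1/2}-r^{-\delta}}{1-2\delta}+r^{1/2-\delta}\Big]dr
\end{equation}
(defined by continuity at $\delta=\frac12$). Our proof leads to the continuous, strictly increasing function
\begin{equation}\label{eq:Phi}
\Phi(\gamma):=\int_0^1\big[(1-r)^{-3/2}-1\big](r^{-\gamma}-1)\,dr,\qquad 0\le\gamma<2 .
\end{equation}
A computation with the Beta function (Appendix \ref{app:exp}) shows that there is a number $\gamma_*$ with
\begin{equation}\label{eq:gamma}
1<\gamma_*<\tfrac32,\qquad \Phi(\gamma_*)=3,\qquad I=(0,\gamma_*-\tfrac12).
\end{equation}
Its numerical value, $\gamma_*\approx1.16$, is not used.

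Set $U_t:=e^{it\Delta/2}$ and $Z:=\frac23\nu$, and write $\tilde f(\lambda):=\int_0^\infty e^{-\lambda t}f(t)\,dt$. The memory kernel is
\begin{equation}\label{eq:m}
m(t):=Z\Re\langle W,U_tW\rangle=Z\int|\hat W(k)|^2\cos\big(\tfrac12t|k|^2\big)\,dk .
\end{equation}
It is integrable, by \eqref{eq:masym} below, so that $D(\lambda):=\lambda+\tilde m(\lambda)$ is continuous for $\Re\lambda\ge0$. The \emph{non-resonance condition} is
\begin{equation}\label{eq:NR}
D(i\omega)\neq0\quad\text{for all }\omega\in\R\setminus\{0\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:NR}. There are constants $\epsilon_0,C>0$, depending only on $W$ and $\nu$, with the following property. If $0<\epsilon\le\epsilon_0$, $|P_0|\le\epsilon$, $\|\langle x\rangle^3\beta_0\|_2\le\epsilon$, and $X_0\in\R^3$ is arbitrary, then the solution of \eqref{eq:model} satisfies
\begin{align}
|P_t|&\le C\epsilon\,(1+|X_0|)\,(1+t)^{-\gamma_*}, && t\ge0,\label{eq:Pdecay}\\
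\big\|\beta_t+2(-\Delta)^{-1}W^{X_t}\big\|_\infty&\le Ct^{-1/2}, && t\ge1.\label{eq:field}
\end{align}
In particular, for every $\delta\in I$ and every $c>0$, one has $|P_t|\le c\,t^{-1/2-\delta}$ as $t\to\infty$.
\end{theorem}

The last assertion and \eqref{eq:field} give the two conclusions of \cite[Theorem 2.1]{FGS}. There, the weight is $\langle x\rangle^4$ and $\epsilon_0$ depends on $\delta$. The next result shows that \eqref{eq:NR} is mild, and that it cannot be dropped.

\begin{theorem}\label{thm:res}
\begin{itemize}
\item[(1)] Condition \eqref{eq:NR} holds for all $\nu$ if $\hat W$ has no zeros, and for all but countably many $\nu$ if $W$ decays exponentially. For every $W$, it holds if $\nu$ is small enough.
\item[(2)] For every $\nu>0$ there is a potential $W$ for which \eqref{eq:NR} fails.
\item[(3)] Suppose that \eqref{eq:NR} fails, and let $\delta>\frac12$. Then the initial data for which $P_t=O(t^{-1/2-\delta})$ form a meagre subset of the Banach space $\mathcal H:=\{(X_0,P_0,\beta_0):\langle x\rangle^4\beta_0\in L^2\}$. In particular, there are arbitrarily small data without this decay.
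\end{itemize}
\end{theorem}

\begin{remark}
The exponent $\gamma_*$ is the one suggested by the heuristic analysis in \cite[Appendix E]{FGS}. We do not prove a matching lower bound. The factor $1+|X_0|$ appears because the weight $\langle x\rangle$ is centered at the origin rather than at the particle.
\end{remark}

\noindent\textbf{Notation.} We write $\star$ for convolution on $\R^3$, and $(f*g)(t):=\int_0^tf(t-s)g(s)\,ds$. Except in Appendix \ref{app:res}, constants depend only on $W$ and $\nu$ unless indicated otherwise. We set
\[
b_\gamma(t):=(1+t)^{-\gamma},\qquad [f]_{\gamma,T}:=\sup_{0\le t\le T}(1+t)^\gamma|f(t)|,\qquad j:=\tfrac12b_{3/2}.
\]
Splitting the integrals at $s=t/2$, one obtains the elementary facts
\begin{equation}\label{eq:conv}
b_\alpha*b_\gamma\le C_\alpha b_\gamma\quad(\alpha>1,\ 0\le\gamma\le\alpha),\qquad b_{1/2}*b_{1/2}\lesssim1,\qquad \lim_{t\to\infty}(b_{1/2}*b_1)(t)=0 .
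\end{equation}

\section{Elimination of the Field}\label{sec:eff}
The field equation in \eqref{eq:model} is understood in its Duhamel form,
\begin{equation}\label{eq:Duh}
\beta_t=U_t\beta_0-i\int_0^tU_{t-s}W^{X_s}\,ds .
\end{equation}
The maps $X\mapsto W^X$ and $X\mapsto\nabla W^X$ are bounded and Lipschitz with values in $L^2$, so Picard iteration solves \eqref{eq:model} locally in $\R^6\times L^2$. The bounds $\|\beta_t\|_2\le\|\beta_0\|_2+|t|\|W\|_2$ and $|\dot P_t|\le\nu\|\nabla W\|_2\|\beta_t\|_2$ exclude blow-up. Hence solutions exist for all $t\in\R$, are unique, and depend continuously on the data. It remains to estimate them.

The integral kernel of $U_t$ is $(2\pi it)^{-3/2}e^{i|x-y|^2/2t}$. Its $n$-th derivatives are bounded by $C_nt^{-(3+n)/2}(1+|x-y|/\sqrt t)^n$. Using this for $t\ge1$, and the Fourier representation for $t\le1$, we get
\begin{equation}\label{eq:disp}
|\nabla^nU_t\psi(x)|\le C_n\,\N_n(\psi)\,b_{(3+n)/2}(t)\Big(1+\frac{|x|}{\sqrt{1+t}}\Big)^n,
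\end{equation}
where $\N_n(\psi):=\|\langle y\rangle^n\psi\|_1+\||k|^n\hat\psi\|_1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Nn}
\N_n(W\star\beta_0)+\N_n(\nabla W\star\beta_0)\le C_n\|\langle x\rangle^{n+2}\beta_0\|_2 .
\end{equation}
Let $w:=W\star W$, so that $\int w\,dx=(2\pi)^3$. Then
\[
m(t)=Z\Re\,(U_tw)(0)=Z\Re\Big[(2\pi it)^{-3/2}\int e^{i|y|^2/2t}w(y)\,dy\Big].
\]
With $a:=4\pi^{3/2}Z$, this formula and its derivative give
\begin{equation}\label{eq:masym}
|m+aj|\lesssim b_{5/2}\quad\text{on }[0,\infty),\qquad \dot m(t)=\tfrac34a\,t^{-5/2}+O(t^{-7/2})\quad\text{as }t\to\infty.
\end{equation}

\begin{proposition}\label{prop:eff}
For $t\geq0$, the momentum satisfies
\begin{equation}\label{eq:eff}
\dot P_t+(m*P)(t)=m(t)\int_0^tP_s\,ds+F_0(t)+F_1(t),
\end{equation}
where
\[
F_0(t):=-\nu\nabla\Re\big[U_t(W\star\beta_0)\big](X_t),\qquad F_1(t):=\int_0^tQ(t-s,X_t-X_s)\,ds .
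\]
The function $Q$ depends only on $W$ and $\nu$, and, for every $L>0$,
\begin{equation}\label{eq:Q}
|Q(s,y)|+|y|\,|\nabla_yQ(s,y)|\le C_L\,b_{7/2}(s)\,|y|^3\qquad\text{if }|y|\le L\sqrt{1+s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $g(s,y):=\Im\,(U_sw)(y)$. Inserting \eqref{eq:Duh} into $\dot P_t=-\nu\nabla\Re(W\star\beta_t)(X_t)$ gives
\[
\dot P_t=F_0(t)-\nu\int_0^t\nabla_yg(t-s,X_t-X_s)\,ds .
\]
Since $g(s,\cdot)$ is spherically symmetric, its derivatives of odd order vanish at $y=0$, and its Hessian there is $\frac13\Delta g(s,0)$ times the identity. From $\Delta U_s=-2i\partial_sU_s$ we get $-\frac\nu3\Delta g(s,0)=\dot m(s)$. Therefore
\[
Q(s,y):=-\nu\nabla_yg(s,y)-\dot m(s)\,y
\]
vanishes to third order at $y=0$. Taylor's formula and \eqref{eq:disp} with $n=4$ yield \eqref{eq:Q}. Finally, by Fubini's theorem,
\[
\int_0^t\dot m(t-s)(X_t-X_s)\,ds=\int_0^t[m(t)-m(t-s)]\,P_s\,ds .\qedhere
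\]
\end{proof}

\section{Decay of Solutions of the Linear Equation}\label{sec:lin}
In this section we assume \eqref{eq:NR} and prove the following estimate.

\begin{theorem}\label{thm:lin}
Let $(\gamma,\theta)$ be one of the pairs $(1,\frac32)$ and $(\gamma_*,2)$. Suppose that $F$ is continuous and that $q\in C^1([0,T];\R^3)$ solves
\begin{equation}\label{eq:lin}
\dot q+m*q=mY+F,\qquad Y_t:=\int_0^tq_s\,ds .
\end{equation}
Then $[q]_{\gamma,T}\le C\big(|q_0|+[F]_{\theta,T}\big)$, with $C$ independent of $T$.
\end{theorem}

There are two ingredients. Let $K$ solve $\dot K+m*K=0$ with $K(0)=1$, and set
\[
\rho:=K-j*K .
\]

\begin{proposition}\label{prop:rho}
The function $\rho$ satisfies $|\rho|\lesssim b_{3/2}$ and $\int_0^\infty\rho\,dt=1/a$.
\end{proposition}

This is proved in Appendix \ref{app:rho}, and it is the only place in the proof of Theorem \ref{thm:main} where \eqref{eq:NR} enters. The second ingredient is a barrier. Given a constant $C_0>0$, define
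\[
(\J f)(t):=\int_0^t[j(t-s)-j(t)]f(s)\,ds,\qquad \Sc f:=\J f+C_0\,b_{3/2}\cdot(b_{1/2}*f).
\]
Because $j$ is decreasing, $\Sc$ is a Volterra operator with a bounded, \emph{nonnegative} kernel.

\begin{lemma}\label{lem:barrier}
For each of the two pairs $(\gamma,\theta)$ there are a continuous function $v$ with $b_\gamma\le v\le2b_\gamma$ and constants $c,t_0>0$, depending only on $C_0$, such that
\[
v(t)-(\Sc v)(t)\ge c\,b_\theta(t)\qquad\text{for all }t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Put $\tau:=1+t$ and $\kappa(r):=(1-r)^{-3/2}-1$. For $s=\tau r$ we have $j(t-s)-j(t)=\frac12\tau^{-3/2}\kappa(r)$. Since $\int_0^{1-1/\tau}\kappa\,dr=2\tau^{1/2}-3+\tau^{-1}$, we obtain, for $0<\mu<2$, the identity
\begin{equation}\label{eq:power}
b_\mu-\J b_\mu=\tfrac12\,b_{\mu+1/2}\,\big[3-\Phi_\tau(\mu)-\tau^{-1}\big],
\end{equation}
where
\[
\Phi_\tau(\mu):=\int_0^{1-1/\tau}\kappa(r)\big[(r+\tau^{-1})^{-\mu}-1\big]dr .
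\]
By monotone convergence, $\Phi_\tau(\mu)$ increases to $\Phi(\mu)$ as $\tau\to\infty$.

For the pair $(1,\frac32)$, take $v:=b_1$. By \eqref{eq:power} and \eqref{eq:conv}, the ratio $(v-\Sc v)/b_{3/2}$ tends to $\frac12(3-\Phi(1))>0$.

For the pair $(\gamma_*,2)$, fix $\mu\in(\gamma_*,\frac32)$ and take $v:=2b_{\gamma_*}-b_\mu$. Since $\Phi_\tau(\gamma_*)\le3$, identity \eqref{eq:power} gives
\[
v-\J v\ge\tfrac12\,b_{\mu+1/2}\,[\Phi_\tau(\mu)-3]-b_{\gamma_*+3/2}.
\]
The last term is $O(b_2)$, and so is $b_{3/2}\cdot(b_{1/2}*v)$, by \eqref{eq:conv}. As $\Phi(\mu)>3$ and $\mu+\frac12<2$, it follows that $v-\Sc v\ge b_2$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Set $A:=|q_0|+[F]_{\theta,T}$ and $h:=mY+F$.

\smallskip\noindent\textbf{Step 1: change of unknown.} Let $p$ be the continuous solution on $[0,T]$ of the Volterra equation
\begin{equation}\label{eq:p}
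p=j*p+q_0\,j+h .
\end{equation}
Then $\rho*p=K*(p-j*p)=q_0\,j*K+K*h$. By variation of constants, $q=q_0K+K*h$. Hence
\begin{equation}\label{eq:qp}
q=q_0\,\rho+\rho*p .
\end{equation}

\smallskip\noindent\textbf{Step 2: a closed inequality for $p$.} By Proposition \ref{prop:rho}, $\int_0^t\rho\,ds=a^{-1}+O(b_{1/2}(t))$. Integrating \eqref{eq:qp}, we therefore find
\[
Y_t=\frac1a\Big(q_0+\int_0^tp_s\,ds\Big)+O\big(|q_0|\,b_{1/2}+b_{1/2}*|p|\big).
\]
Multiply by $m=-aj+O(b_{5/2})$, and use that $b_{5/2}(t)\le b_{3/2}(t)\,b_{1/2}(t-s)$ for $0\le s\le t$. This gives
\[
m(t)Y_t=-j(t)\Big(q_0+\int_0^tp_s\,ds\Big)+E(t),\qquad |E|\le C_0\big(|q_0|\,b_2+b_{3/2}\cdot(b_{1/2}*|p|)\big),
\]
with $C_0$ depending only on $W$ and $\nu$. When this is inserted into \eqref{eq:p}, the terms $\pm q_0j$ cancel, and we are left with $p=\J p+E+F$. Since $\theta\le2$,
\begin{equation}\label{eq:sub}
|p|\le\Sc|p|+(C_0+1)A\,b_\theta\qquad\text{on }[0,T].
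\end{equation}

\smallskip\noindent\textbf{Step 3: the maximum principle.} Take $v,c,t_0$ from Lemma \ref{lem:barrier}. Let $M$ be the maximum of $|p|/v$ on $[0,T]$, attained at $t_1$. If $t_1\le t_0$, then \eqref{eq:sub} and Gronwall's inequality on $[0,t_1]$ give $M\lesssim A$. If $t_1>t_0$, then \eqref{eq:sub} and the positivity of $\Sc$ give
\[
Mv(t_1)=|p_{t_1}|\le M\,(\Sc v)(t_1)+(C_0+1)A\,b_\theta(t_1),
\]
so that $cM\le(C_0+1)A$. In both cases $|p|\lesssim A\,b_\gamma$. By \eqref{eq:qp}, Proposition \ref{prop:rho} and \eqref{eq:conv}, we conclude that $|q|\lesssim A\,(b_{3/2}+b_{3/2}*b_\gamma)\lesssim A\,b_\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We apply Theorem \ref{thm:lin} to \eqref{eq:eff} twice, once with each pair $(\gamma,\theta)$.

Let $n=n(T):=[P]_{1,T}$. This is a continuous function of $T$, and $n(0)\le\epsilon$. Suppose that $n(T)\le1$. Since $\log x\le x^{1/2}-x^{-1/2}$ for $x\ge1$, we have, for $0\le s\le t\le T$,
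\begin{equation}\label{eq:incr}
|X_t-X_s|\le n\log\frac{1+t}{1+s}\le\frac{n\,(t-s)}{\sqrt{(1+t)(1+s)}}\le\sqrt{t-s}.
\end{equation}
Thus \eqref{eq:Q} applies with $L=1$, and \eqref{eq:conv} gives
\begin{equation}\label{eq:F1}
|F_1|\lesssim n^3\,b_{3/2}\cdot(b_{1/2}*b_{3/2})\lesssim n^3\,b_2\qquad\text{on }[0,T].
\end{equation}
By \eqref{eq:Nn} and the zeroth-order case of \eqref{eq:disp}, applied to $\nabla W\star\beta_0$, we have $|F_0|\lesssim\epsilon\,b_{3/2}$. Theorem \ref{thm:lin} with the pair $(1,\frac32)$ now shows that
\[
n(T)\le C_1\big(\epsilon+n(T)^3\big)\qquad\text{whenever }n(T)\le1,
\]
for some $C_1\ge1$. Choose $\epsilon_0$ so that $(2C_1)^3\epsilon_0^2<1$. Then $2C_1\epsilon<1$, and $n(T)$ cannot take the value $2C_1\epsilon$. By continuity, $n(T)<2C_1\epsilon$ for all $T$. In particular, \eqref{eq:incr} and \eqref{eq:F1} hold for all times.

It follows that $|X_t|\le|X_0|+\sqrt t$. The first-order case of \eqref{eq:disp}, together with \eqref{eq:Nn}, therefore improves the bound on $F_0$ to $|F_0|\lesssim\epsilon(1+|X_0|)\,b_2$. Theorem \ref{thm:lin} with the pair $(\gamma_*,2)$ yields \eqref{eq:Pdecay}. The assertion about $\delta\in I$ follows, because $\frac12+\delta<\gamma_*$ by \eqref{eq:gamma}.

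We turn to the field. Letting $\lambda\downarrow0$ in $i\int_0^\infty e^{-\lambda s}U_sW\,ds=2(-\Delta-2i\lambda)^{-1}W$, we get $2(-\Delta)^{-1}W=i\int_0^\infty U_sW\,ds$. Hence, by \eqref{eq:Duh},
\[
\beta_t+2(-\Delta)^{-1}W^{X_t}=U_t\beta_0+i\int_0^tU_{t-s}\big(W^{X_t}-W^{X_s}\big)\,ds+i\int_t^\infty U_sW^{X_t}\,ds .
\]
In $L^\infty$, the first term is $O(t^{-3/2}\|\beta_0\|_1)$ and the third is $O(t^{-1/2})$. By \eqref{eq:disp}, applied to $\nabla W$, and \eqref{eq:incr}, the second is bounded by a constant times
\[
\int_0^tb_{3/2}(t-s)\,|X_t-X_s|\,ds\le b_{1/2}(t)\,(b_{1/2}*b_{1/2})(t)\lesssim b_{1/2}(t).
\]
This proves \eqref{eq:field}.\hfill$\square$

\appendix
\section{Proof of Proposition \ref{prop:rho}}\label{app:rho}
Since $m$ is bounded, $K$ grows at most exponentially, and
\[
\tilde\rho(\lambda)=\frac{1-\tilde j(\lambda)}{D(\lambda)}\qquad\text{for large }\Re\lambda .
\]
We express the numerator and the denominator in terms of $z:=\sqrt\lambda$. For $\Re\lambda\ge0$, this variable ranges over the closed sector $\Sigma:=\{z:|\Im z|\le\Re z\}$.

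First, $1-\tilde j(\lambda)=\lambda\int_0^\infty e^{-\lambda t}(1+t)^{-1/2}dt$. Substituting $1+t=(1+u/z)^2$ for $z>0$, and continuing analytically, we find
\[
1-\tilde j(\lambda)=z\,\chi(z),\qquad \chi(z):=2\int_0^\infty e^{-u^2-2zu}\,du .
\]
Next, $m(t)=\frac Z2[(U_tw)(0)+(U_{-t}w)(0)]$. For $\Re\lambda>0$, the Laplace transform of $U_{\pm t}$ is $\mp2i(-\Delta\mp2i\lambda)^{-1}$, and $(-\Delta\mp2i\lambda)^{-1}$ is convolution with $e^{-(1\mp i)z|x|}/(4\pi|x|)$. Therefore
\[
\tilde m(\lambda)=iZ\int w(x)\,\frac{e^{-(1+i)z|x|}-e^{-(1-i)z|x|}}{4\pi|x|}\,dx=z\,\phi(z),
\]
where
\begin{equation}\label{eq:phi}
\phi(z):=\frac Z{4\pi}\int w(x)\int_{-1}^1e^{-(1+is)z|x|}\,ds\,dx .
\end{equation}
For $z\in\Sigma$ and $|s|\le1$ we have $\Re[(1+is)z]\ge0$. Hence $\chi$, $\phi$ and their first two derivatives are bounded and continuous on $\Sigma$. Moreover, $\chi(0)=\sqrt\pi$ and $\phi(0)=4\pi^2Z=\sqrt\pi\,a$.

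We claim that $z+\phi(z)$ has no zeros in $\Sigma$. It is nonzero at $z=0$, and elsewhere it equals $D(z^2)/z$. On the two boundary rays, the claim is \eqref{eq:NR}. In the interior it holds because $\Re D>0$ there: by \eqref{eq:m},
\begin{equation}\label{eq:ReD}
\Re D(\sigma+i\omega)=\sigma+\frac Z2\sum_\pm\int\frac{\sigma\,|\hat W(k)|^2}{\sigma^2+(\omega\pm\frac12|k|^2)^2}\,dk>0\qquad(\sigma>0).
\end{equation}
Since $\phi$ is bounded, compactness gives $|z+\phi(z)|\gtrsim1+|z|$ on $\Sigma$.

Thus $H(z):=\chi(z)/(z+\phi(z))$ satisfies $|H'|+|H''|\lesssim(1+|z|)^{-1}$ on $\Sigma$. The function $\tilde\rho(\lambda)=H(\sqrt\lambda)$ extends holomorphically to $\Re\lambda>0$, where
\[
|\tilde\rho\,''(\lambda)|=\frac{|zH''(z)-H'(z)|}{4|z|^3}\lesssim|\lambda|^{-3/2}.
\]
Now $\tilde\rho\,''$ is the Laplace transform of $t^2\rho(t)$. By this bound and Cauchy's theorem, the inversion integral may be taken along the line $\Re\lambda=1/t$. This gives
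\[
t^2|\rho(t)|\lesssim\int_\R(t^{-2}+\omega^2)^{-3/4}\,d\omega\lesssim t^{1/2}.
\]
As $\rho$ is continuous on $[0,\infty)$, we obtain $|\rho|\lesssim b_{3/2}$. Finally, $\int_0^\infty\rho\,dt=H(0)=1/a$.\hfill$\square$

\section{Proof of \eqref{eq:gamma}}\label{app:exp}
Let $\mathrm B(x,y):=\Gamma(x)\Gamma(y)/\Gamma(x+y)$. For $x,y>0$,
\begin{align}
\int_0^1\big[(1-r)^{y-1}-1\big](r^{x-1}-1)\,dr&=\mathrm B(x,y)-\frac1x-\frac1y+1,\label{eq:B1}\\
\int_0^1\big[(1-r)^{-1/2}-1\big]r^{x-1}\,dr&=\mathrm B(x,\tfrac12)-\frac1x .\label{eq:B2}
\end{align}
By analytic continuation, both identities hold for all nonzero $x,y>-1$. From \eqref{eq:B1},
\begin{equation}\label{eq:PhiB}
\Phi(\gamma)-3=\mathrm B(1-\gamma,-\tfrac12)+\frac1{\gamma-1}\qquad(\gamma\ne1),
\end{equation}
so that $\Phi(\frac32)=5$. Direct integration gives $\Phi(1)=1+2\log2<3$. Hence $\Phi(\gamma_*)=3$ for exactly one $\gamma_*\in(1,\frac32)$.

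Let $\frac12<\delta<1$ and $u:=\mathrm B(\frac12-\delta,\frac12)<0$. The functional equation of $\Gamma$ gives
\[
\mathrm B(\tfrac12-\delta,-\tfrac12)=2\delta u,\qquad \mathrm B(-\delta,\tfrac12)=-\frac\pi{\delta u},\qquad \mathrm B(-\tfrac12,\tfrac12)=0 .
\]
The first factor in the integrand of \eqref{eq:Omega} equals $[(1-r)^{-1/2}-1]/r$. Thus \eqref{eq:B2} and \eqref{eq:PhiB} yield
\[
\Omega(\delta)-\pi=(u-\pi)\Big[1-\frac1{\delta(1-2\delta)u}\Big]=\frac{u-\pi}{2\delta u}\,\big[\Phi(\delta+\tfrac12)-3\big].
\]
In particular, $\Omega(\gamma_*-\frac12)=\pi$. The bracket in \eqref{eq:Omega} equals $\frac12r^{-1/2}\int_r^1s^{-1/2-\delta}ds+r^{1/2-\delta}$, which is strictly increasing in $\delta$. Therefore $I=(0,\gamma_*-\frac12)$.\hfill$\square$

\section{Proof of Theorem \ref{thm:res}}\label{app:res}
\subsection{Proof of (1) and (2)}
Let $\omega\ne0$. Letting $\sigma\downarrow0$ in \eqref{eq:ReD}, we find
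\[
\Re D(i\omega)=2\pi^2Z\,|k|\,|\hat W(k)|^2,\qquad\text{where }|k|^2=2|\omega| .
\]
So $D(i\omega)$ can vanish only if $\hat W$ vanishes on this sphere. If $W$ decays exponentially, then $\hat W$ is analytic and vanishes on at most countably many spheres. Each of them excludes at most one value of $\nu$, because $\tilde m$ is proportional to $\nu$.

For general $W$, write $\phi=Z\phi_1$ in \eqref{eq:phi}. The function $\phi_1$ is bounded, continuous and independent of $\nu$, and $\phi_1(0)>0$. A zero $z\in\Sigma$ of $z+Z\phi_1(z)$ must satisfy $|z|\le Z\sup|\phi_1|$. For small $Z$, this forces $\Re(z+Z\phi_1(z))>0$, a contradiction. This proves (1).

For (2), choose $\hat W$ real, smooth, spherically symmetric and supported in $|k|\le1$, with $\hat W(0)=1$ and $Z\|\hat W\|_2^2>1$. For $\omega\ge1$, \eqref{eq:m} gives
\[
\frac{D(i\omega)}{i\omega}=1-Z\int\frac{|\hat W(k)|^2}{\omega^2-\frac14|k|^4}\,dk .
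\]
This real, continuous function is negative at $\omega=1$ and tends to $1$ as $\omega\to\infty$. Hence it has a zero.\hfill$\square$

\subsection{Proof of (3)}
The idea is that a small kick given to the particle at a late time excites an undamped oscillation.

Let $D(i\omega)=0$ with $\omega\ne0$, and put $\gamma:=\frac12+\delta>1$. The set in question is the union over $n\in\mathbb N$ of the sets $B_n\subset\mathcal H$ of data for which $|P_t|\le n\,b_\gamma(t)$ for all $t\ge0$. Each $B_n$ is closed, by continuous dependence. Suppose that some $B_n$ has an interior point, and let $(X,P,\beta)$ be the corresponding solution. Constants below may depend on this point and on $n,\gamma,\omega,W,\nu$, but not on $T$ or $\eta$.

\smallskip\noindent\textbf{Step 1: the kick.} Fix a large $T$ and a unit vector $e$. Let $(X',P',\beta')$ be the solution that equals $(X_T,P_T+\eta e,\beta_T)$ at time $T$. As $\eta\to0$, we have $(X',P')\to(X,P)$ uniformly on $[0,T]$, and hence
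\[
\beta_0'-\beta_0=i\int_0^TU_{-s}\big(W^{X'_s}-W^{X_s}\big)\,ds\to0
\]
in the Schwartz space. So we can fix $\eta>0$ such that $(X_0',P_0',\beta_0')\in B_n$.

Now redefine $(X',P')$ to be $(X,P)$ on $[0,T)$. Since $\beta_T'=\beta_T$, the field $\beta'_t$, for $t\ge T$, is given by \eqref{eq:Duh} with the redefined path and the initial field $\beta_0$. Thus \eqref{eq:eff} holds for $P'$ when $t>T$, with the same $\beta_0$. The differences $q:=P'-P$ and $Y:=X'-X$ vanish for $t<T$, and
\begin{equation}\label{eq:diff}
\dot q+m*q=mY+G\quad(t>T),\qquad q_T=\eta e,
\end{equation}
where $G$ is the difference of the two forces $F_0+F_1$.

Let $M:=\sup|q|<\infty$, so that $|Y_t-Y_s|\le M(t-s)$ for $0\le s\le t$. Both paths are bounded by a constant, and their increments over $[s,t]$ are at most $n\int_s^tb_\gamma\lesssim(t-s)/(1+t)$. By the second-order case of \eqref{eq:disp}, together with \eqref{eq:Nn} and \eqref{eq:Q},
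\begin{equation}\label{eq:G}
|G(t)|\lesssim Mt\,b_{5/2}(t)+M\,b_2(t)\int_0^tb_{7/2}(s)\,s^3\,ds\lesssim M\,b_{3/2}(t).
\end{equation}

\smallskip\noindent\textbf{Step 2: an energy estimate.} Multiply \eqref{eq:diff} by $2q=2\dot Y$ and integrate over $[T,t]$. Since $m$ is even,
\[
|q_t|^2+\iint_{[T,t]^2}m(s-r)\,q_s\cdot q_r\,dr\,ds=\eta^2+m(t)|Y_t|^2-\int_T^t\dot m\,|Y|^2\,ds+2\int_T^tG\cdot q\,ds .
\]
The double integral is nonnegative, by \eqref{eq:m}. For large $T$ we have $m<0<\dot m$ on $[T,\infty)$, by \eqref{eq:masym}. With \eqref{eq:G}, this gives $M^2\le\eta^2+CM^2T^{-1/2}$. Hence $M\le2\eta$ if $T$ is large.

\smallskip\noindent\textbf{Step 3: the resonance.} The function $q$ is integrable and tends to $0$. Multiply \eqref{eq:diff} by $e^{-i\omega t}$ and integrate over $[T,\infty)$. Since $D(i\omega)=0$, we obtain
\[
\eta=\Big|\int_T^\infty e^{-i\omega t}\,(mY+G)\,dt\Big| .
\]
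Integrate by parts in the first term, and use $Y_T=0$, $|Y_t|\le Mt$, \eqref{eq:masym} and \eqref{eq:G}. The result is
\[
\eta\le\int_T^\infty\Big(\frac{|\dot m|\,|Y|+|m|\,|q|}{|\omega|}+|G|\Big)\,dt\lesssim MT^{-1/2}\lesssim\eta\,T^{-1/2}.
\]
For large $T$ this is impossible. Hence every $B_n$ is nowhere dense, and their union is meagre. By Baire's theorem, its complement is dense in $\mathcal H$.\hfill$\square$

\end{document}
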